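\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\title{\bf On principal cones of context-free languages\\ closed under substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{The}{Theorem}[section]
\newtheorem{Deff}[The]{Definition}
\newtheorem{Lem}[The]{Lemma}
\newcommand{\Si}{\Sigma}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\up}{\mathbin{\uparrow}}
\newcommand{\proo}{\noindent{\bf Proof.} }
\newcommand{\ep}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that there are principal rational cones closed under substitution which lie strictly between the regular and the context-free languages. This answers an old question in the theory of abstract families of languages. In fact every context-free non-generator belongs to such a cone, and every countable partial order embeds into the inclusion order of these cones. We also show that their rational index can be superpolynomial and yet smaller than $2^{n^\gamma}$, for any prescribed $\gamma>0$.
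\end{abstract}

\noindent{\small{\bf Keywords:} context-free languages; rational cones; full AFL; substitution; non-generators; recursion theorem; rational index.}

\section{Introduction}

Since the work of Ginsburg and Greibach \cite{gg} and of Nivat \cite{niv}, context-free languages have been compared by means of rational transductions; see \cite{ber,bb} for an account of this theory. A family closed under these transductions is a rational cone, and it is principal if it consists of the images of a single language. The class $REG$ of regular languages is a principal cone, and so is the class $CFL$ of context-free languages, by the Chomsky--Sch\"utzenberger Theorem. Both are closed under substitution.

For the usual subfamilies of $CFL$ these two properties exclude each other. The linear languages and the one counter languages form principal cones which are not closed under substitution. Greibach proved that iterated substitution then produces an infinite hierarchy, whose union is not principal \cite{gr70}. She also proved that the non-generators of $CFL$ form a cone closed under substitution, and it became a well known conjecture that this cone is not principal. These results lead to the following question; see \cite{abbn,ber,bb} for this circle of problems.

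\begin{quote}
{\it Are $REG$ and $CFL$ the only principal cones of context-free languages which contain $REG$ and are closed under substitution?}
\end{quote}

\noindent A positive answer would imply Greibach's conjecture. The closest earlier result that we know is due to Boasson \cite{boa}, see also \cite{bb,rv}. He placed all the iterated substitutions of a non-generator inside one principal cone of non-generators. This does not give the closure of the new cone itself under substitution. Boasson and Petit then showed that no deterministic language generates the cone of all non-generators \cite{bp}. To our knowledge no third cone with both properties has been found.

We answer the question in the negative. Every non-generator, and even every recursively enumerable family of non-generators, is contained in a principal cone of non-generators which is closed under substitution (Theorem \ref{main}). Every countable partial order can be realized by such cones (Theorem \ref{order}), and they can have a very small rational index (Theorem \ref{index}).

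The method comes from Finkel's study of the Wadge hierarchy of $\omega$-context free languages \cite{fin}. He needed a single context-free language above all the finite iterates of an operation. He coded the iterates over one alphabet and, since a pushdown automaton cannot verify the code but can find an error in it, he added the wrongly coded words to the language. Boasson's construction also adds a set of ill formed words. Here we use this idea to reach a fixed point of the operation, and not just an upper bound of its iterates. Our code words are computations of a Turing machine, so that the wrong codes have a grammar, by Hartmanis's construction \cite{har}, which can be written {\it before the code is known}. Kleene's Recursion Theorem then allows the code to describe a grammar built from that very grammar, and Greibach's hardest language \cite{gr73} interprets the description. The wrong codes have a second use. A transducer which has to avoid them must spend a state on doing so, and this gives an induction which shows that the fixed point is not a generator.

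Sections 2 and 3 collect the facts we need on transductions and on cones. Section 4 studies two operations, substitution and coding, and constructs the fixed points. The main results are proved in Section 5, and Section 6 deals with the rational index.

\section{Context-Free Languages and Rational Transductions}

Our reference for formal languages and finite transducers is \cite{ber}. All alphabets are finite, the empty word is denoted $\lambda$, and $L(G)$ is the language generated by a grammar $G$. A sequence of context-free languages is {\it effective} if an algorithm produces a grammar for its $i^{th}$ term from $i$.

A {\it rational transduction} is a relation computed by a non deterministic finite transducer. These transductions are closed under composition, and they preserve both $REG$ and $CFL$. We shall use them in matrix form. Matrices of languages are added and multiplied with union as sum and concatenation as product.

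\begin{Deff}
Let $Q$ be a finite non empty set of states. A representation of $A^\star$ of dimension $|Q|$ is a monoid morphism $\mu$ from $A^\star$ into the $Q\times Q$ matrices whose entries are regular languages over some output alphabet. For $Y\subseteq A^\star$ we put $\mu(Y)=\bigcup_{w\in Y}\mu(w)$, and we write $\mu_{pq}(Y)$ for the entry $(p,q)$ of this matrix.
\end{Deff}

\noindent Thus $\mu_{pq}(w)$ is the set of outputs of the paths from $p$ to $q$ with input $w$, and each $\mu_{pq}$ is a rational transduction. Conversely, let $\tau$ be a rational transduction. Take a transducer for $\tau$ which reads at most one letter per move and has one initial state $p$ and one final state $q\neq p$. Let $\mu_{st}(a)$ be the set of outputs of its paths from $s$ to $t$ with input $a$. Then $\tau(w)=\mu_{pq}(w)$ for every non empty word $w$.

We shall need Greibach's hardest language. Its construction is effective.

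\begin{The}[Greibach \cite{gr73}]\label{hardest}
There are an alphabet $\Theta$ and a context-free language $H\subseteq\Theta^+$ with the following property. From a context-free grammar for a language $X\subseteq A^+$, over any alphabet $A$, one can compute a morphism $g:A^\star\to\Theta^\star$ such that $X=g^{-1}(H)$.
\end{The}

Let $(\varphi_e)$ be a standard enumeration of the partial recursive functions from $\N$ to $\Theta^\star$. Fix a deterministic Turing machine with one work tape and a write-only output, which on input $(e,m)$ halts if and only if $\varphi_e(m)$ is defined, and has then printed $\varphi_e(m)$. The {\it history} of a halting computation with configurations $c_0,\ldots,c_t$ is the word
$$c_0\,\theta_0\diamond c_1^R\,\theta_1\diamond c_2\,\theta_2\diamond c_3^R\,\theta_3\diamond\cdots$$
which lists all these configurations, every second one being reversed. Here $\theta_i\in\Theta\cup\{\lambda\}$ is the output of the move made from $c_i$, and $\theta_t=\lambda$. The configurations and the separator $\diamond$ use no letter of $\Theta$. Histories are words over a fixed alphabet $\Omega\supseteq\Theta$, and the projection on $\Theta$ of the history of $(e,m)$ is $\varphi_e(m)$.

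\begin{Lem}[Hartmanis \cite{har}]\label{hist}
The words of $\Omega^\star$ which are not histories form a context-free language.
\end{Lem}

\noindent The letters $\theta_i$ do not affect the usual proof. Each of them is determined by the state and the scanned symbol of $c_i$, so a finite automaton can check them.

\section{Rational Cones and IRS Languages}

\begin{Deff}
A rational cone is a family of languages closed under rational transductions. The principal cone $\Co(L)$ is the family of the images of $L$ under rational transductions. A context-free language $L$ is a generator if $\Co(L)=CFL$, and a non-generator otherwise.
\end{Deff}

\noindent A substitution $\sigma$ maps each letter to a language, and extends to words by concatenation and to languages by union. A family is {\it closed under substitution} if it contains $\sigma(Y)$ whenever it contains $Y$ and all the languages $\sigma(a)$.

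For a family $\mathcal{L}$, let $\Su(\mathcal{L})$ be the least cone which contains $\mathcal{L}$ and $REG$ and is closed under substitution. It is closed under union, product and star, since these are substitutions into regular languages. In particular the cones we are looking for are also full principal AFLs in the sense of \cite{gg}.

\begin{The}[Greibach \cite{gr70}]\label{nge}
If every language of $\mathcal{L}$ is a context-free non-generator, then so is every language of $\Su(\mathcal{L})$.
\end{The}

We shall tell cones apart by means of the following notion, also due to Greibach \cite{gr75}.

\begin{Deff}
A language is IRS if it has no infinite regular subset.
\end{Deff}

\noindent If $x,z$ are words and $xYz$ is included in an IRS language, then $Y$ is IRS. This will be used without further mention.

Let $E$ be the language generated by the rules $S\to aSbSc$ and $S\to d$. It is a generator \cite[Chapter VII]{ber}. We recall the proof of another known property of $E$.

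\begin{Lem}\label{E}
The language $E$ is IRS.
\end{Lem}

\proo Give weight $1$ to $a$, weight $-1$ to $c$, and weight $0$ to $b$ and $d$. Call a non empty word {\it level} if it has weight $0$ and no prefix of negative weight. Between a letter $a$ of a word of $E$ and the matching letter $c$ there are just three items $S,b,S$. Hence a word of $E$ never contains four consecutive level factors. Suppose that $uv^\star w\subseteq E$ with $v\neq\lambda$. Then $v$ has weight $0$, so some conjugate $v'$ of $v$ is level. But $(v')^4$ is a factor of $uv^5w$, a contradiction. \ep

\section{Operations on Context-Free Languages}

\subsection{Operation of Substitution}

We first reduce the closure of a principal cone under substitution to a property of one language. The operation below is a variant of the classical syntactic substitution \cite{gr70,ber}.

\begin{Deff}
Let $Y\subseteq\Si^\star$. Let $\bar\Si$ be a disjoint copy of $\Si$, let $\bar Y$ be the copy of $Y$ over $\bar\Si$, and let $\#$ be a new letter. Then
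$$Y\up Y=\{a_1v_1a_2v_2\ldots a_kv_k\mid a_1\ldots a_k\in Y,\ a_i\in\Si,\ v_i\in(\bar Y\#)^\star\}.$$
\end{Deff}

\noindent A context-free grammar for $Y\up Y$ can be computed from one for $Y$.

\begin{Lem}\label{closed}
If $Y\subseteq\Si^+$ and $Y\up Y\in\Co(Y)$, then $\Co(Y)$ is closed under substitution.
\end{Lem}

\proo Let $Y'=\mu_{pq}(Y)$, and let $\sigma(b)=\tau_b(Y)$ for each letter $b$, where $\tau_b$ is a rational transduction. Consider a transducer which follows a path of $\mu$ from $p$ to $q$ on the letters of $\Si$ in its input. After a step from $s$ to $t$ on a letter $a$, it guesses a word of the regular language $\mu_{st}(a)$, letter by letter. For each guessed letter $b$ it reads one factor $\bar u\#$ and outputs a word of $\tau_b(u)$. This transducer maps $Y\up Y$ onto $\sigma(Y')$. Hence $\sigma(Y')\in\Co(Y)$. \ep

The next lemma decomposes an image of $Y\up Y$ into images of $Y$ {\it without increasing the dimension}.

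\begin{Lem}\label{subst}
Let $Y\subseteq\Si^+$, let $\Su=\Su(\mathcal{L})$ for some family $\mathcal{L}$, and let $n\geq1$. Assume that $\Su$ contains every IRS language of the form $\mu_{pq}(Y)$ with $\mu$ of dimension $n$. Then $\Su$ contains every IRS language of the form $\nu_{pq}(Y\up Y)$ with $\nu$ of dimension $n$.
\end{Lem}

\proo Let $M=\nu_{pq}(Y\up Y)$ be IRS. Define a matrix $Z$ as follows. If $\nu_{st}(\bar Y)$ is finite, possibly empty, then $Z_{st}=\nu_{st}(\bar Y)$. Otherwise $Z_{st}=\{x_{st}\}$, where $x_{st}$ is a new output letter. Let $\sigma$ be the substitution which fixes the old output letters and maps $x_{st}$ to $\nu_{st}(\bar Y)$. For $a\in\Si$ put
$$\kappa(a)=\nu(a)\,\bigl(Z\,\nu(\#)\bigr)^\star .$$
The entries of this matrix are regular by Kleene's Theorem, so $\kappa$ is a representation of dimension $n$. Applying $\sigma$ to the entries of $\kappa(a)$ gives $\nu(a(\bar Y\#)^\star)$. Therefore
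$$M=\sigma(M'),\qquad\mbox{where } M'=\kappa_{pq}(Y).$$

Each $\sigma(x_{st})$ is infinite, so there is a non erasing morphism $\phi$ with $\phi(x)\in\sigma(x)$ for every letter $x$. If $R$ were an infinite regular subset of $M'$, then $\phi(R)$ would be an infinite regular subset of $M$. Thus $M'$ is IRS, and $M'\in\Su$ by hypothesis.

If $x_{st}$ occurs in a word $y\,x_{st}\,z$ of $M'$, then $\phi(y)\,\sigma(x_{st})\,\phi(z)\subseteq M$. So $\sigma(x_{st})$ is IRS. It is an entry of the image of $Y$ under the representation $a\mapsto\nu(\bar a)$, which has dimension $n$, and thus it belongs to $\Su$. The letters which do not occur in $M'$ play no role. Hence $M=\sigma(M')\in\Su$. \ep

\subsection{Operation of Coding}

From now on $\Si=\Omega\cup\{\alpha,\beta\}$, where $\Omega$ is the alphabet of histories and $\alpha,\beta$ are new letters. As in \cite{fin}, we code a language and add all the wrongly coded words to it.

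\begin{Deff}
Let $A$ be an alphabet and $\ell\geq1$. An $\ell$-coding of $A$ is a morphism $h:A^\star\to\Si^\star$ which maps the letters of $A$ to distinct words of $\alpha^\ell\,\Omega^\star\beta$. For $X\subseteq A^+$ we put
$$W_h=\Si^+-h(A^+)\qquad\mbox{and}\qquad X^h=h(X)\cup W_h .$$
\end{Deff}

\noindent The morphism $h$ is injective and the language $W_h$ is regular. Since $X=h^{-1}(X^h)$, we have $X\in\Co(X^h)$. The parameter $\ell$ matters only in Section 6.

The following lemma shows that decoding {\it lowers the dimension}.

\begin{Lem}\label{drop}
Let $h$ be an $\ell$-coding of $A$ and $X\subseteq A^+$. Assume that $M=\mu_{pq}(X^h)$ is infinite and IRS, where $\mu$ has dimension $n$. Then $n\geq2$, and there is a representation $\nu$ of $A^\star$ of dimension $n-1$, having $p$ and $q$ among its states, such that $M$ is the union of $\nu_{pq}(X)$ and of a finite set.
\end{Lem}

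\proo Let $\kappa=\mu\circ h$, so that $M=\mu_{pq}(W_h)\cup\kappa_{pq}(X)$. The first term is a regular subset of $M$ and is therefore finite. Hence there is a word $w_0\in X$ with $\mu_{pq}(h(w_0))\neq\emptyset$. Write $h(w_0)=\alpha z$, and choose a state $r$ and two words $y_1\in\mu_{pr}(\alpha)$ and $y_2\in\mu_{rq}(z)$.

Let $w\in A^\star$. The word $\alpha\,h(w)$ is in $W_h$, because it is equal to $\alpha$ or begins with $\alpha^{\ell+1}$. The word $h(w)\,z$ is also in $W_h$, because $z$ is non empty and begins with only $\ell-1$ letters $\alpha$. It follows that
$$y_1\,\kappa_{rq}(A^\star)\subseteq\mu_{pq}(W_h)\qquad\mbox{and}\qquad \kappa_{pr}(A^\star)\,y_2\subseteq\mu_{pq}(W_h).$$
So the language $F=\kappa_{pr}(A^\star)\,\kappa_{rq}(A^\star)$ is finite.

Every path of $\kappa$ from $p$ to $q$ which visits $r$, possibly at one of its ends, has its output in $F$. Since $M$ is infinite, $r$ differs from $p$ and from $q$. Let $\nu(a)$, for $a\in A$, be the matrix $\kappa(a)$ without its row $r$ and its column $r$. Then
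$$\nu_{pq}(X)\subseteq M\subseteq\nu_{pq}(X)\cup F\cup\mu_{pq}(W_h),$$
which proves the lemma. \ep

\subsection{Fixed Points}

We now solve equations such as $U=(U\up U)^h$ within $CFL$. The obvious grammar for $(U\up U)^h$ is larger than the given grammar for $U$, so another description is needed. It is provided by the following theorem, which we state for systems of equations.

\begin{The}\label{fix}
Let $A$ be an alphabet and $\ell\geq1$. Let $\Phi$ be an algorithm which receives an integer $i$ and may query a sequence $(G_j)_{j\in\N}$ of context-free grammars over $\Si$. Assume that $\Phi$ always halts and returns a context-free grammar for a subset of $A^+$. Then there are a recursive sequence $(G_j)_{j\in\N}$ and $\ell$-codings $h_i$ of $A$ such that, for every $i$,
$$L(G_i)=X_i^{h_i},$$
where $X_i$ is generated by the grammar that $\Phi$ returns on $i$ and on this same sequence.
\end{The}

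\proo Let $A=\{a_1,\ldots,a_t\}$, and let $\langle\cdot,\cdot\rangle$ be a recursive bijection from $\N^2$ onto $\N$. For integers $e$ and $i$, let $K_{e,i}$ be the set of words $\alpha^\ell x\beta$ such that $x$ is the history of one of the inputs $(e,\langle i,j\rangle)$ with $1\leq j\leq t$.

A non empty word over $\Si$ is outside $K_{e,i}^+$ if and only if one of the following holds:
\begin{itemize}
\item it is not in $(\alpha^\ell\,\Omega^\star\beta)^+$;
\item it has a factor $\alpha x\beta$ with $x\in\Omega^\star$, where the first configuration in $x$ is missing or is not the initial configuration of one of these $t$ inputs;
\item it has a factor $\alpha x\beta$ with $x\in\Omega^\star$, where $x$ is not a history.
\end{itemize}
The first two conditions are regular, and the third is context-free by Lemma \ref{hist}. So a grammar for $\Si^+-K_{e,i}^+$ can be computed from $e$ and $i$. This does not require running the machine, nor knowing whether it halts.

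Let $\pi:\Si^\star\to\Theta^\star$ be the morphism which erases the letters outside $\Theta$, and let $H$ be given by Theorem \ref{hardest}. From $e$ and $i$ we can compute a context-free grammar $G^e_i$ with
$$L(G^e_i)=(\Si^+-K_{e,i}^+)\cup\pi^{-1}(H).$$
Run $\Phi$ on $i$ and on the sequence $(G^e_j)_{j\in\N}$. We obtain a grammar for a language $X^e_i\subseteq A^+$, and then a morphism $g^e_i$ such that $X^e_i=(g^e_i)^{-1}(H)$. Put
$$f(e,\langle i,j\rangle)=g^e_i(a_j)\quad\mbox{for }1\leq j\leq t,$$
and give $f$ the value $\lambda$ elsewhere. The function $f$ is total and recursive. By Kleene's Recursion Theorem \cite{rog}, there is an integer $e$ such that $\varphi_e(m)=f(e,m)$ for all $m$.

Fix this $e$, and put $G_i=G^e_i$ and $X_i=X^e_i$. Since $\varphi_e$ is total, the input $(e,\langle i,j\rangle)$ has a history $x_{i,j}$. Define
$$h_i(a_j)=\alpha^\ell\,x_{i,j}\,\beta .$$
Distinct inputs have distinct histories, so $h_i$ is an $\ell$-coding. Moreover $K_{e,i}=h_i(A)$, and thus $\Si^+-K_{e,i}^+=W_{h_i}$. We also have $\pi(x_{i,j})=\varphi_e(\langle i,j\rangle)=g^e_i(a_j)$, that is, $\pi\circ h_i=g^e_i$. Hence for $w\in A^+$
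$$h_i(w)\in L(G_i)\iff g^e_i(w)\in H\iff w\in X_i .$$
Finally $L(G_i)$ contains $W_{h_i}$ and does not contain $\lambda$. Therefore $L(G_i)=h_i(X_i)\cup W_{h_i}$. \ep

\section{Hierarchy of Principal Cones Closed under Substitution}

In general $\Su(\{L\})$ is not principal, so a principal cone which contains $L$ and is closed under substitution must contain further languages. We show that it need not contain any further IRS language. We treat a whole sequence of languages at once, in order to control the inclusions between the resulting cones.

\begin{The}\label{cons}
Let $(L_i)_{i\in\N}$ be an effective sequence of context-free languages, and let $\preceq$ be a recursively enumerable preorder on $\N$. There is an effective sequence $(U_i)_{i\in\N}$ of context-free languages such that, for every $i$:
\begin{enumerate}
\item[(1)] the cone $\Co(U_i)$ contains $REG$, the language $L_i$, and every $U_j$ with $j\preceq i$;
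\item[(2)] the cone $\Co(U_i)$ is closed under substitution;
\item[(3)] an IRS language is in $\Co(U_i)$ if and only if it is in $\Su_i=\Su(\{L_j\mid j\preceq i\})$.
\end{enumerate}
\end{The}

\proo Writing the letters in binary does not change the cone generated by a language, so we may assume that $L_i\subseteq\Si^\star$ for all $i$. Choose a total recursive function $f$ such that $\{f(i,k)\mid k\in\N\}=\{j\mid j\preceq i\}$ for all $i$. Let
$$A=\Si\cup\bar\Si\cup\{\#,\mathtt{1},\mathtt{2},\mathtt{3},\mathtt{4}\},$$
where the last four letters are new and will be called tags. We apply Theorem \ref{fix} with $\ell=1$, using pairs of integers as indices. It gives context-free languages $U_{i,k}\subseteq\Si^+$ and codings $h_{i,k}$ such that $U_{i,k}=X_{i,k}^{h_{i,k}}$, where
$$X_{i,k}=\mathtt{1}\,L_i\ \cup\ \mathtt{2}\,U_{i,k+1}\ \cup\ \mathtt{3}\,U_{f(i,k),0}\ \cup\ \mathtt{4}\,(U_{i,k}\up U_{i,k}).$$
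We put $U_i=U_{i,0}$.

The cone $\Co(U_{i,k})$ contains $X_{i,k}$, and therefore each of the four languages which follow the tags. It contains $REG$ because $U_{i,k}$ is not empty. By induction on $k$, the cone $\Co(U_i)$ contains all the languages $U_{i,k}$, hence all the languages $U_{f(i,k)}$. This proves (1). Item (2) follows from Lemma \ref{closed}. Together they give $\Su_i\subseteq\Co(U_i)$, which is one half of (3).

For the other half we prove the following statement by induction on $n\geq1$.

\begin{quote}
{\it For all $i$ and $k$, every IRS language $M=\mu_{pq}(U_{i,k})$ with $\mu$ of dimension $n$ belongs to $\Su_i$.}
\end{quote}

\noindent This is clear if $M$ is finite, and by Lemma \ref{drop} that is the only case when $n=1$. If $M$ is infinite, Lemma \ref{drop} gives a representation $\nu$ of dimension $n-1$ such that $M$ is the union of $\nu_{pq}(X_{i,k})$ and of a finite set.

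The language $\nu_{pq}(X_{i,k})$ is a finite union of products $\nu_{pr}(t)\,\nu_{rq}(Y)$, where $r$ is a state, $t$ is a tag, and $Y$ is the language which follows $t$. We discard the products in which the regular factor $\nu_{pr}(t)$ is empty. In the others $\nu_{rq}(Y)$ is IRS, and it suffices to see that it belongs to $\Su_i$. There are four cases.
\begin{enumerate}
\item[a)] If $Y=L_i$, it is a rational image of $L_i$.
\item[b)] If $Y=U_{i,k+1}$, we apply the induction hypothesis.
\item[c)] If $Y=U_{f(i,k),0}$, the induction hypothesis places it in $\Su_{f(i,k)}$, which is included in $\Su_i$ because $\preceq$ is transitive.
\item[d)] If $Y=U_{i,k}\up U_{i,k}$, we apply Lemma \ref{subst} in dimension $n-1$. Its assumption is the induction hypothesis for $U_{i,k}$.
\end{enumerate}
Thus $M\in\Su_i$, and the induction is complete. Since $\lambda\notin U_i$, every language of $\Co(U_i)$ has the form $\mu_{pq}(U_i)$. This proves (3). \ep

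The answer to the question of the introduction follows.

\begin{The}\label{main}
Every context-free non-generator $L$ belongs to a principal cone which is closed under substitution and strictly included in $CFL$. More generally, every effective sequence of non-generators is contained in one such cone. In particular there is a context-free language $U$ such that $\Co(U)$ is closed under substitution and
$$REG\subsetneq\Co(U)\subsetneq CFL .$$
\end{The}

\proo Let $(L_i)$ be an effective sequence of non-generators, possibly constant. Apply Theorem \ref{cons} with the preorder in which all integers are equivalent, and let $U=U_0$. The cone $\Co(U)$ is closed under substitution and contains every $L_i$. If it contained the IRS language $E$ of Lemma \ref{E}, then $E$ would belong to $\Su(\{L_i\mid i\in\N\})$. This is impossible by Theorem \ref{nge}, since $E$ is a generator. For the last assertion take $L=\{a^nb^n\mid n\geq1\}$, which is a non regular non-generator. \ep

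To obtain many such cones we need a sequence of IRS languages which are independent with respect to substitution. For $j\in\N$ let
$$\Lambda_j=[1,2]\cup[4^{j+1},\,2\cdot4^{j+1}]\qquad\mbox{and}\qquad B_j=\{a^nb^m\mid n\geq1,\ m/n\in\Lambda_j\}.$$
The words $a^nb^m$ with $n\geq1$ and $tn\leq m\leq2tn$ are generated by the rules $S\to aSb^k$ and $S\to ab^k$ for $t\leq k\leq2t$. So $(B_j)$ is an effective sequence of linear languages, which are non-generators. In $B_j$ a bound on either exponent gives a bound on the other one. Hence $B_j$ is IRS.

\begin{Lem}\label{indep}
For every $i$, the language $B_i$ is not in $\Su(\{B_j\mid j\neq i\})$.
\end{Lem}

\proo Let $\mathcal{K}$ be the family of languages $Y$ such that every rational image of $Y$ which is included in $B_i$ is finite. This family is a cone, it contains $REG$ because $B_i$ is IRS, and it does not contain $B_i$. We show that it is closed under substitution and contains $B_j$ for $j\neq i$.

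\medskip\noindent{\bf Closure under substitution.} Suppose that $Y$ and all the languages $\sigma(x)$ are in $\mathcal{K}$, and that $\tau(\sigma(Y))\subseteq B_i$. If $\lambda\in\sigma(Y)$, then $\tau(\lambda)$ is a regular subset of $B_i$ and is finite. So it suffices to consider a set $\mu_{pq}(\sigma(Y))\subseteq B_i$. This set is the union of the products
$$\mu_{s_0s_1}(\sigma(x_1))\cdots\mu_{s_{m-1}s_m}(\sigma(x_m))$$
with $x_1\ldots x_m\in Y$, $s_0=p$ and $s_m=q$. If $\mu_{st}(\sigma(x))$ is a factor of a non empty product of this kind, then $y\,\mu_{st}(\sigma(x))\,z\subseteq B_i$ for some words $y,z$. It is then finite, because $\sigma(x)\in\mathcal{K}$. Define $\kappa_{st}(x)=\mu_{st}(\sigma(x))$ when this language is finite, and $\kappa_{st}(x)=\emptyset$ otherwise. Then $\mu_{pq}(\sigma(Y))=\kappa_{pq}(Y)$, which is finite because $Y\in\mathcal{K}$.

\medskip\noindent{\bf The languages $B_j$.} Suppose that $\mu_{pq}(B_j)$ is an infinite subset of $B_i$. We prove that $j=i$. The entries of $\mu(a)$ and $\mu(b)$ which contribute to this subset are finite, since $B_i$ is IRS, and we may replace the others by $\emptyset$. Each step of a path then has an output of bounded length.

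Take a path from $p$ to $q$ with input $a^nb^m\in B_j$ and with a sufficiently long output. Then $n$ and $m$ both exceed the dimension of $\mu$. Deleting cycles from the part which reads $a^n$, and from the part which reads $b^m$, leaves a path of bounded length. Hence there are a cycle with input $a^k$ at a state of the first part, and a cycle with input $b^l$ at a state of the second part, with $k,l\geq1$, whose outputs $u$ and $v$ are not both empty. Inserting these cycles $s$ and $t$ times, we get words $x,y,z$ such that
$$\frac{m+lt}{n+ks}\in\Lambda_j\quad\Longrightarrow\quad x\,u^s\,y\,v^t\,z\in B_i .$$
For every large $s$ some $t$ satisfies the left-hand condition, and for every large $t$ some $s$ does. Since $B_i$ is IRS, neither $u$ nor $v$ is empty. Each of them is a power of a letter because $B_i\subseteq a^\star b^\star$. The two letters differ, as otherwise one exponent would stay bounded on an infinite subset of $B_i$. Thus $u\in a^+$ and $v\in b^+$.

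Let $\theta$ be an interior point of $\Lambda_j$, and let $s$ and $t$ tend to infinity with $lt/(ks)\to\theta$. The ratio of the number of $b$'s to the number of $a$'s in the output tends to $\eta\theta$, where $\eta=k|v|/(l|u|)$. As $\Lambda_i$ is closed, we obtain $\eta\Lambda_j\subseteq\Lambda_i$. Each of these two sets consists of two disjoint intervals of the form $[r,2r]$, so they are equal. Hence $\eta=1$ and $j=i$. \ep

\begin{The}\label{order}
Every countable partial order embeds into the set, ordered by inclusion, of the principal cones closed under substitution which lie strictly between $REG$ and $CFL$.
\end{The}

\proo Every countable partial order embeds into a countable Boolean algebra, and thus into the countable atomless one, which has a recursive presentation. So it suffices to embed a recursive partial order $(\N,\preceq)$. Apply Theorem \ref{cons} to this order and to $L_i=B_i$.

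If $i\preceq j$, then $\Co(U_i)\subseteq\Co(U_j)$ by item (1). If $i\not\preceq j$, then $B_i\notin\Su_j$ by Lemma \ref{indep}. Since $B_i$ is IRS, item (3) gives $B_i\notin\Co(U_j)$, whereas $B_i\in\Co(U_i)$. Finally $\Co(U_i)$ contains the non regular language $B_i$, and it does not contain $E$, as in the proof of Theorem \ref{main}. \ep

\section{Cones of Small Rational Index}

The {\it rational index} of a non empty language $Y$ was introduced by Boasson, Courcelle and Nivat \cite{bcn}. The integer $\rho_Y(n)$ is the least $N$ such that every non deterministic finite automaton with at most $n$ states which accepts a word of $Y$ accepts one of length at most $N$. Our automata have no $\lambda$-moves and may have several initial and final states.

\begin{The}[\cite{bcn}]\label{bcn}
If $Y'\in\Co(Y)$ is not empty, there is an integer $c$ such that $\rho_{Y'}(n)\leq cn(\rho_Y(cn)+1)$ for all $n\geq1$.
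\end{The}

\noindent Pierre and Farinone constructed context-free languages of index $\Theta(n^\gamma)$ for every algebraic number $\gamma>1$ \cite{pf}, and Pierre proved that the index of a generator is $2^{\Theta(n^2/\log n)}$ \cite{pie}. With a long prefix $\alpha^\ell$ in the code words, our fixed points fall between these two kinds of growth.

\begin{The}\label{index}
For every $\gamma>0$ there is a context-free language $U$ such that $\Co(U)$ is closed under substitution and:
\begin{enumerate}
\item[(1)] every non empty $Y\in\Co(U)$ satisfies $\rho_Y(n)\leq2^{n^\gamma}$ for all large $n$;
\item[(2)] for every integer $k$, we have $\rho_U(n)\geq n^k$ for all large $n$.
\end{enumerate}
\end{The}

\proo Choose $\ell\geq3$ with $1/\log_2\ell<\gamma$. Let $C=\{a^nb^n\mid n\geq1\}$, where $a,b$ are two letters of $\Si$. Theorem \ref{fix} gives a context-free language $U$ and an $\ell$-coding $h$ such that
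$$U=X^h,\qquad X=\mathtt{1}\,C\ \cup\ \mathtt{2}\,(U\up U).$$
The cone $\Co(U)$ contains $C$, and it is closed under substitution by Lemma \ref{closed}.

\medskip\noindent{\bf Upper bound.} Let $\mathcal{A}$ be an automaton with at most $n$ states which accepts a word of $U$. We may assume that each of its states lies on an accepting path. If $\mathcal{A}$ accepts a word of the fixed regular language $W_h$, it accepts one of length $O(n)$.

Otherwise all the non empty words accepted by $\mathcal{A}$ are in $h(A^+)$, where $A$ is the alphabet of $X$. For $1\leq i\leq\ell$, let $Q_i$ be the set of states reached from an initial state by a word of $h(A^\star)\alpha^i$. A word leading from a state of $Q_i$ to a final state begins with exactly $\ell-i$ letters $\alpha$. So the sets $Q_i$ are pairwise disjoint, and we can fix $i$ with $|Q_i|\leq n/\ell$.

Write $h(x)=\alpha^ih'(x)$ for $x\in A$, and define an automaton $\mathcal{B}$ on $Q_i$ together with one new state, which is its only final state. Its initial states are those reached by $\alpha^i$ in $\mathcal{A}$. It goes from $s$ to $t$ on $x$ if $\mathcal{A}$ does so on $h'(x)\alpha^i$. It goes from $s$ to its final state on $x$ if $\mathcal{A}$ goes from $s$ to a final state on $h'(x)$. Then $\mathcal{B}$ accepts a word $w\in A^+$ if and only if $\mathcal{A}$ accepts $h(w)$. In particular it accepts a word of $X$. Hence, for some constant $c$,
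$$\rho_U(n)\leq cn+c\,\rho_X(\lfloor n/\ell\rfloor+1).$$

We now bound $\rho_X(m)$. In a shortest accepting path on a word $a^kb^k$, the pairs formed by the state after the first $j$ letters and the state before the last $j$ letters, for $1\leq j\leq k$, are distinct. So $\rho_C(m)\leq2m^2$.

Next suppose that an automaton with $m$ states accepts a word of $U\up U$. Form an automaton on the same states which goes from $s$ to $t$ on $x\in\Si$ if the given one does so on some word of $x(\bar U\#)^\star$. The new automaton accepts a word of $U$ of length at most $\rho_U(m)$. Each of its transitions can be realized with at most $m$ factors $\bar u\#$, in each of which $|u|\leq\rho_U(m)$. Therefore
$$\rho_X(m)\leq1+2m^2+\rho_U(m)\bigl(1+m(\rho_U(m)+1)\bigr).$$

Put $r(n)=\log_2(2+\rho_U(n))$. The last two displayed inequalities give
$$r(n)\leq2\,r(\lfloor n/\ell\rfloor+1)+O(\log n),$$
and so $r(n)=O(n^{1/\log_2\ell})$. Item (1) follows by Theorem \ref{bcn}.

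\medskip\noindent{\bf Lower bound.} Let $Y_0=\{d\}$ and, with new letters $a_k$ and $b_k$,
$$Y_{k+1}=\{a_ky_1a_ky_2\ldots a_ky_n\,b_k^n\mid n\geq1,\ y_1,\ldots,y_n\in Y_k\}.$$
This language is obtained from $C$ by substitution, so all the $Y_k$ are in $\Co(U)$. Fix a word $z_k\in Y_k$ for each $k$. Given $p\geq1$, define regular languages by $R_0=\{d\}$ and
$$R_{k+1}=\bigl(a_k\,R_k\,(a_kz_k)^{p-1}\bigr)^+\,(b_k^{p+1})^+ .$$
For fixed $k$, the language $R_k$ is accepted by an automaton with $O(p)$ states, and it meets $Y_k$. In a word of $R_{k+1}\cap Y_{k+1}$ the number of letters $a_k$ is a positive multiple of both $p$ and $p+1$. Such a word therefore contains at least $p+1$ disjoint factors from $R_k\cap Y_k$. By induction, every word of $R_k\cap Y_k$ has length at least $p^k$.

So for each $k$ there is $\delta>0$ such that $\rho_{Y_k}(n)\geq\delta n^k$ for all large $n$. Applying Theorem \ref{bcn} to $Y_{k+2}$, we obtain item (2). \ep

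\section{Concluding remarks}

Principality and closure under substitution are compatible strictly between $REG$ and $CFL$. The cones with both properties cover all the non-generators and realize every countable partial order. Greibach's conjecture is neither proved nor refuted by these results, but it cannot be derived from closure under substitution alone.

Our grammars are obtained effectively, but they contain the description of a universal machine and are very large. It would be interesting to have a small explicit example. We also leave open whether a cone of this kind can be generated by an unambiguous language.

\end{document}
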